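\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bfg}{\mathbf{G}}

\title{A direct proof of extremal symmetry for arithmetic simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a nonarchimedean local field $K$ of any characteristic, and a connected, absolutely simple, adjoint $K$-group $\bfg$ of $K$-rank at least $2$. Put $G=\bfg(K)$; the basic case is $\PGL_n(K)$ with $n\geq 3$. A cocompact lattice $\Gamma<G$ acts on the Bruhat--Tits building $X$ of $G$ with compact quotient $B_\Gamma$.

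A triangulation of the space $|B_\Gamma|$ lifts to a \emph{$\Gamma$-invariant triangulation} of $|X|$. By this we mean a simplicial complex $Y$, identified with $|X|$ by an arbitrary homeomorphism, on which $\Gamma$ acts simplicially.\footnote{For torsion-free $\Gamma$ the lift is the universal cover. When $\Gamma$ has torsion, triangulations and covers are understood in the orbifold sense, so that $|Y|\cong|X|$ and $\Gamma\leq\Aut(Y)$, as in \cite[\S3]{FM}. We allow torsion throughout.} Call $Y$, or its quotient by $\Gamma$, \emph{arithmetic} if the chambers (maximal simplices) of $X$ are pairwise isomorphic subcomplexes of $Y$. Farb and Mohammadi discovered that all other triangulations have little symmetry. We give a direct proof of their main theorem \cite[Theorem 1.2]{FM}, in the following form.

\begin{theorem}\label{thm:main}
Given a Haar measure $\mu$ on $G$, there is a constant $\kappa=\kappa(G,\mu)$ such that, for every cocompact lattice $\Gamma<G$ and every $\Gamma$-invariant triangulation $Y$ of $|X|$, one of the following holds.
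\begin{enumerate}
\item $[\Aut(Y):\Gamma]\leq\kappa\,\mu(G/\Gamma)$, and hence $\Aut(Y)$ is finitely generated.
\item $Y$ is arithmetic, and $\Aut(Y)$ is an uncountable group that permutes the chambers of $X$ transitively.
\end{enumerate}
\end{theorem}

Thus the constant $N$ of \cite{FM} can be taken to be $1+\kappa\,\mu(G/\Gamma)$.

\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item The only earlier proof known to us is the original one, which was motivated by a Riemannian theorem of Farb and Weinberger \cite{FW}. It embeds $\Aut(Y)$ in $\Aut(X)$ by Smith theory, and passes from $\Aut(X)$ to $G$ using a theorem of Tits, property (T) and the isomorphism $\Aut(B_\Gamma)\cong\Out(\Gamma)$. The dichotomy itself is imported from the theorem of Margulis and Prasad on nondiscrete subgroups of finite covolume (\cite[II.5.1]{Ma}, \cite{Pr}). Root groups are then used to show that $Y$ subdivides $X$.

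Here we observe that \emph{every} triangulation subdivides $X$, which makes Smith theory and the root group argument unnecessary. We then prove the dichotomy from scratch, by conjugating small automorphisms along one unipotent subgroup. Beyond textbook material we use only two theorems of Tits and the Howe--Moore theorem, all stated in \S\ref{sec:background}.

\item The proof in \cite{FM} does not explain why the index is \emph{uniformly} bounded when $\Aut(Y)$ is discrete. This is a statement of Kazhdan--Margulis type for $\Aut(X)$, a group which in positive characteristic has arbitrarily small finite subgroups. Our argument gives the dichotomy and the bound at the same time, with no case distinction on the characteristic.

\item Several of the ideas are borrowed. Recovering the simplices of $X$ from its topology by thickness is due to \cite[Proposition 3.1]{FM}. Obtaining a uniform bound from a limit of invariant random subgroups is the method of Gelander \cite{Ge} for Lie groups, and Lemma~\ref{lem:ergodic} is an ergodicity argument of a kind familiar in that subject. Lemma~\ref{lem:shear} adapts the shearing property of unipotent flows, as in Ratner \cite{Ra}, to semilinear maps. For random subgroups of algebraic groups in positive characteristic, discreteness and uniform bounds were obtained by other methods in \cite{GL} and \cite{GLM}, under restrictions on the characteristic.
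\end{enumerate}

\noindent{\bf Outline of paper.} Section~\ref{sec:background} lists the facts we quote, and \S\ref{sec:proof} contains the whole proof. An example of shearing is worked out in \S\ref{sec:example}.

\section{The building and its automorphisms}\label{sec:background}

General references for this section are \cite{AB}, \cite{Ti3} and \cite[Chapter I]{Ma}.

\subsection{The building $X$}

The complex $X$ is contractible and locally finite, and any two chambers are joined by a chain of adjacent chambers. It is thick: for $1\leq k\leq\dim X$, each $(k-1)$-simplex is a face of three or more $k$-simplices. Vertices have types, and every chamber has one vertex of each type.

The group $A=\Aut(X)$ is second countable, locally compact and totally disconnected, and its chamber stabilizers are compact and open. The type-preserving automorphisms form an open normal subgroup $A_0$. We fix a chamber $c$, and denote stabilizers of chambers by subscripts.

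\subsection{The groups $G$ and $G^+$}

The action on $X$ embeds the topological group $G$ as a closed subgroup of $A$. Let $G^+\leq G$ be generated by the $K$-points of the unipotent radicals of parabolic $K$-subgroups. It is a closed, uncountable, chamber-transitive subgroup of $A_0$. Distinct vertices have distinct stabilizers in $G^+$, so \emph{the centralizer of $G^+$ in $A$ is trivial}.

\begin{theorem}[Tits {\cite[5.8--5.10]{Ti2}}; see also \cite{BT}]\label{thm:tits}
The subgroup $G$ is normal in $A$. Conjugation by any $h\in A$ acts on $G$ as the map $\bfg(K)\to{}^\sigma\bfg(K)$ given by a field automorphism $\sigma$ of $K$, followed by a $K$-isomorphism ${}^\sigma\bfg\to\bfg$.
\end{theorem}

\begin{theorem}[Tits \cite{Ti1}]\label{thm:simple}
A nontrivial subgroup of $G$ normalized by $G^+$ contains $G^+$.
\end{theorem}

\begin{theorem}[Howe--Moore \cite{HM}; see also \cite{Ci}]\label{thm:hm}
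In a continuous unitary representation of $G^+$, a vector fixed by a noncompact closed subgroup is fixed by $G^+$.
\end{theorem}

Use the adjoint representation to regard $G$ as a closed subgroup of $\SL_d(K)$. Taking for $P$ the differential of the isomorphism in Theorem~\ref{thm:tits}, we get for each $h\in A$ a matrix $P\in\GL_d(K)$ with
\begin{equation}\label{eq:semilinear}
hgh^{-1}=P\,\sigma(g)\,P^{-1}\qquad(g\in G),
\end{equation}
where $\sigma$ is applied to the entries of $g$. Like every automorphism of $K$, it preserves the absolute value. We write $\|\cdot\|$ for the maximum of the absolute values of the entries of a matrix.

\subsection{A unipotent subgroup}

The unipotent radical of a proper parabolic $K$-subgroup is $K$-split, so it contains a copy of the additive group. We may therefore fix an injective homomorphism $u:K\to G^+$ whose matrix entries are polynomials, say of degree at most $e$. Its image $U$ is closed and noncompact. Let $Z$ be the centralizer of $U$ in $A$.

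Let $\pi$ be a uniformizer of $K$ and $q$ the order of the residue field, so that $|\pi|=q^{-1}$. For $k\in\mathbf{Z}$, let $\lambda_k$ be the Haar probability measure of the additive group $I_k=\{t\in K:|t|\leq q^k\}$.

\subsection{The space of subgroups}

Let $\Sub(A)$ be the Chabauty space of closed subgroups of $A$. It is compact and metrizable, and $A$ acts on it continuously by conjugation. For $O\subseteq A$ put
\[
[O]=\{L\in\Sub(A):L\cap O\neq\varnothing\}.
\]
By the definition of the topology, $[O]$ is open if $O$ is open, and closed if $O$ is compact.

\section{Proving the dichotomy}\label{sec:proof}

We first identify $\Aut(Y)$ with a subgroup of $A$, and then study all subgroups of $A$ that contain a lattice of $G$.

\subsection{Every triangulation subdivides $X$}

\begin{proposition}\label{prop:top}
Let $Y$ be any triangulation of $|X|$.
\begin{itemize}
\item[(a)] The simplices of $X$ are subcomplexes of $Y$, and $\Aut(Y)$ permutes them.
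\item[(b)] If $\varphi\in\Aut(Y)$ fixes the vertices of a simplex $D$ of $X$, then $\varphi$ fixes $D$ pointwise.
\end{itemize}
Consequently the action on the vertices of $X$ defines an injective homomorphism $\iota:\Aut(Y)\to A$.
\end{proposition}

\begin{proof}
(a) Let $X^k$ be the $k$-skeleton, where $1\leq k\leq\dim X$. Call a point of $X^k$ singular if it has no open neighborhood in $X^k$ homeomorphic to $\mathbf{R}^k$. The singular set is closed and lies in $X^{k-1}$. It contains every open $(k-1)$-simplex, since by thickness the $k$th local homology group has rank at least $2$ there. So it equals $X^{k-1}$.

In any simplicial complex, two points of the same open simplex have homeomorphic pointed neighborhoods. Hence the singular set is a subcomplex of every triangulation of $X^k$. By downward induction, each skeleton of $X$ is a subcomplex of $Y$ and is preserved by all homeomorphisms of $|X|$. This gives (a), since the open $k$-simplices of $X$ are the components of $X^k\setminus X^{k-1}$.

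(b) We induct on $k=\dim D$, the case $k=0$ being trivial. By (a) and induction, $\varphi$ preserves $D$ and is the identity on $\partial D$. Like any triangulated ball, the complex $Y|_D$ is a pseudomanifold with boundary. That is, it is a union of $k$-simplices, any two of which are joined by a chain of adjacent ones, and a $(k-1)$-simplex lies in one of them if it is in $\partial D$ and in two otherwise. So $\varphi$ fixes pointwise each $k$-simplex with a facet in $\partial D$, and if it fixes a $k$-simplex pointwise then it does the same to the adjacent ones. Hence it is the identity on $D$.
\end{proof}

\subsection{Two lemmas on the centralizer $Z$}

The first lemma says that an invariant random subgroup avoids $Z\setminus\{1\}$ unless it contains $G^+$. The second says that conjugation by $U$ carries small elements close to a compact part of $Z\setminus\{1\}$, for a definite proportion of the time.

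\begin{lemma}\label{lem:ergodic}
Let $\nu$ be a $G^+$-invariant Borel probability measure on $\Sub(A)$. Then $\nu$-almost every $L$ satisfies $L\cap Z=\{1\}$ or $L\supseteq G^+$.
\end{lemma}

\begin{proof}
There are countably many compact open sets $O\subseteq A$. Each set $[O\cap Z]$ is $U$-invariant, and so is $G^+$-invariant up to null sets, by Theorem~\ref{thm:hm} applied to $L^2(\nu)$. A closed subset of $A$ is determined by the compact open sets that it meets. Hence almost every $L$ satisfies $gLg^{-1}\cap Z=L\cap Z$ for all $g$ in a fixed countable dense subset of $G^+$.

Take such an $L$, and suppose that $1\neq z\in L\cap Z$. Since $L$ is closed, $z$ lies in $L'=\bigcap_{g\in G^+}gLg^{-1}$. The group $L'\cap G$ is normalized by $G^+$ and contains the commutators of $z$ with elements of $G^+$. These are not all trivial, so $L'\supseteq G^+$ by Theorem~\ref{thm:simple}.
\end{proof}

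\begin{lemma}[Shearing]\label{lem:shear}
There are $\delta>0$ and a compact set $Q\subseteq Z\setminus\{1\}$ with the following property. If $O\subseteq A$ is an open set containing $Q$, then every $h\in A\setminus Z$ sufficiently close to $1$ satisfies
\[
\lambda_k\{t\in I_k: u(t)hu(-t)\in O\}\geq\delta\quad\text{for some }k\geq0.
\]
\end{lemma}

\begin{proof}
Put $m=(e+1)^2-1$ and $\beta=q^{e(e+1)^2}$. The set $R=\{g\in G:1\leq\|g-1\|\leq\beta\}$ is compact. We take $Q=R\cap Z$ and $\delta=q^{-m}$.

Let $h\in A\setminus Z$. The commutator $f(t)=u(t)hu(-t)h^{-1}$ is a nonconstant function $K\to G$ with $f(0)=1$. By \eqref{eq:semilinear} there are matrices $a_{ij}$ with
\[
f(t)=\sum_{0\leq i,j\leq e}a_{ij}\,t^i\sigma(t)^j.
\]
Replacing $t$ by $\pi t$ multiplies the $m$ monomials with $(i,j)\neq(0,0)$ by the numbers $\pi^i\sigma(\pi)^j$. Let $x^m+b_{m-1}x^{m-1}+\dots+b_0$ be the polynomial with these $m$ roots. Then $|b_l|\leq q^{-1}$ for all $l$, $|b_0|=\beta^{-1}$, and $F=f-f(0)$ satisfies
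\[
F(\pi^mt)+b_{m-1}F(\pi^{m-1}t)+\dots+b_0F(t)=0.
\]
Let $\omega_k=\max_{I_k}\|F\|$, which is the diameter of $f(I_k)$. Solving for the first term and for the last term gives, respectively,
\begin{equation}\label{eq:growth}
\omega_{k-m}\leq q^{-1}\omega_k\qquad\text{and}\qquad\omega_k\leq\beta\,\omega_{k-1}.
\end{equation}
For $t\in I_k$, the function $s\mapsto f(t+s)$ has the same form as $f$ and maps $I_k$ onto $f(I_k)$. Iterating the first inequality for this function gives
\begin{equation}\label{eq:slow}
\|f(t+s)-f(t)\|\leq q^{-j}\omega_k\qquad(t\in I_k,\ s\in I_{k-jm},\ j\geq0).
\end{equation}

By \eqref{eq:growth}, $\omega_k$ tends to $0$ as $k\to-\infty$ and to $\infty$ as $k\to\infty$. Let $k=k(h)$ be the least integer with $\omega_k\geq1$; then $\omega_k\leq\beta$. Choose $t_0\in I_k$ with $\|f(t_0)-1\|=\omega_k$, and put $J(h)=t_0+I_{k-m}$. Then $\lambda_k(J(h))=\delta$, and $f(J(h))\subseteq R$ by \eqref{eq:slow} with $j=1$ and the ultrametric inequality.

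Now consider any sequence $h_n\to1$ in $A\setminus Z$ and any $t_n\in J(h_n)$. The corresponding functions $f_n$ tend to $1$ uniformly on compact sets, so $k(h_n)\to\infty$. Along a subsequence, $f_n(t_n)$ converges to some $z\in R$. By \eqref{eq:slow}, for each fixed $s\in K$,
\[
u(s)\cdot u(t_n)h_nu(-t_n)\cdot u(-s)=f_n(t_n+s)\,h_n\longrightarrow z.
\]
Comparing with $s=0$, we see that $u(t_n)h_nu(-t_n)\to z$ and $u(s)zu(-s)=z$, so $z\in Q$. As the sequences were arbitrary, every $h\notin Z$ close enough to $1$ has $k(h)\geq0$ and $u(t)hu(-t)\in O$ for all $t\in J(h)$.
\end{proof}

\subsection{Subgroups containing a lattice}

Call a subgroup $H\leq A$ \emph{transitive} if $H\cap A_0$ acts transitively on the chambers of $X$.

\begin{proposition}\label{prop:uniform}
There is a constant $M=M(G)$ such that, if $H\leq A$ contains a lattice of $G$ and is not transitive, then $|H_x|\leq M$ for some chamber $x$.
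\end{proposition}

\begin{proof}
Otherwise there are nontransitive subgroups $H_n$, containing lattices $\Gamma_n$ of $G$, all of whose chamber stabilizers have more than $n$ elements. Passing to closures preserves these properties, so assume $H_n$ is closed. Let $\nu_n$ be the image of the invariant probability measure on $G/\Gamma_n$ under $g\Gamma_n\mapsto gH_ng^{-1}$. After passing to a subsequence, $\nu_n$ converges weakly to a $G$-invariant probability measure $\nu$ on $\Sub(A)$.

A subgroup is transitive exactly when it meets the open set $\{a\in A_0:ac=c'\}$ for each of the finitely many chambers $c'$ adjacent to $c$. So the transitive subgroups form an open subset of $\Sub(A)$. It is null for every $\nu_n$, and therefore for $\nu$. Since $G^+$ is transitive, Lemma~\ref{lem:ergodic} gives
\begin{equation}\label{eq:avoid}
L\cap Z=\{1\}\quad\text{almost surely, for $\nu$ and for every $\nu_n$.}
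\end{equation}
Take $Q$ and $\delta$ from Lemma~\ref{lem:shear}. Write $Q$ as a decreasing intersection of compact open sets $O_j$. Then $\bigcap_j[O_j]=[Q]$, which is $\nu$-null by \eqref{eq:avoid}. So $\nu([O])<\delta$ for some $O=O_j$. Since $[O]$ is both open and closed,
\begin{equation}\label{eq:small}
\nu_n([O])<\delta\quad\text{for all large }n.
\end{equation}

Choose an open subgroup $V\leq A_c$ so small that Lemma~\ref{lem:shear} applies to $O$ and every $h\in V\setminus Z$, and let $n\geq[A_c:V]$. Every conjugate $L$ of $H_n$ has $|L_c|>n$, so it meets $V$ nontrivially. By \eqref{eq:avoid}, $\nu_n$-almost every $L$ then contains an element of $V\setminus Z$, and hence lies in one of the Borel sets
\[
E_k=\bigl\{L:\lambda_k\{t\in I_k:u(t)Lu(-t)\in[O]\}\geq\delta\bigr\},\qquad k\geq0.
\]
We finish with the usual proof of the maximal inequality. For fixed $l$, the sets $E_k'=E_k\setminus\bigcup_{k<j\leq l}E_j$, $0\leq k\leq l$, partition $E_0\cup\dots\cup E_l$. Each $E'_k$ is invariant under $u(I_k)$, and averaging over this group gives $\nu_n([O]\cap E_k')\geq\delta\,\nu_n(E_k')$. Summing over $k$ and letting $l\to\infty$, we get $\nu_n([O])\geq\delta$. This contradicts \eqref{eq:small}.
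\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:top}, $\iota$ identifies $\Aut(Y)$ with a subgroup $H\leq A$, and it is the identity on $\Gamma$.

Suppose that $H$ is not transitive, and choose a chamber $x$ with $|H_x|\leq M$ by Proposition~\ref{prop:uniform}. A double coset $\Gamma hH_x$ in $H$ consists of $|H_x|/|\Gamma_{hx}|$ cosets of $\Gamma$. Likewise, a double coset $\Gamma gG_c$ in $G$ contributes $\mu(G_c)/|\Gamma_{gc}|$ to the covolume of $\Gamma$. Since $Gc$ is the set of all chambers,
\[
[H:\Gamma]=\sum_{y\in\Gamma\backslash Hx}\frac{|H_x|}{|\Gamma_y|}\leq M\sum_{y\in\Gamma\backslash Gc}\frac1{|\Gamma_y|}=\frac{M}{\mu(G_c)}\,\mu(G/\Gamma).
\]
The group $\Gamma$ is finitely generated, as it acts properly and cocompactly on $X$. So (1) holds with $\kappa=M/\mu(G_c)$.

Suppose that $H$ is transitive. The chambers of $X$ are subcomplexes of $Y$ permuted transitively by $\Aut(Y)$, so $Y$ is arithmetic. To see that $\Aut(Y)$ is uncountable, let $g\in A_0$. For each chamber $x$ choose $\varphi_x\in\iota^{-1}(A_0)$ with $\varphi_x(x)=gx$. Since types are preserved, $\varphi_x$ agrees with $g$ on the vertices of $x$. By Proposition~\ref{prop:top}(b), $\varphi_x$ and $\varphi_y$ therefore agree on $x\cap y$. The restrictions $\varphi_x|_x$ thus glue to a simplicial map of $Y$ that takes $Y|_D$ isomorphically to $Y|_{gD}$ for each simplex $D$ of $X$. This is an automorphism of $Y$ inducing $g$. Hence $H\supseteq A_0\supseteq G^+$, and (2) holds.
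\end{proof}

\section{An explicit example}\label{sec:example}

The following example is not needed for the proof, but it shows why Lemma~\ref{lem:shear} must allow for field automorphisms. Let $K=\mathbf{F}_p((\pi))$ and $G=\PGL_3(K)$, and let $u(t)$ be the class of the elementary matrix with $t$ in its upper right corner. For $n$ prime to $p$, define an automorphism of $K$ by $\sigma_n(\pi)=\pi(1+\pi^n)^{-1/n}$. It sends $\pi^{-n}$ to $\pi^{-n}+1$ and has order $p$. The induced elements $h_n\in A$ tend to $1$, so they generate arbitrarily small finite subgroups of $A$ that meet $G$ trivially. Here $f_n(t)=u(t-\sigma_n(t))$, and
\[
u(\pi^{-n})\,h_n\,u(-\pi^{-n})=u(-1)\,h_n\longrightarrow u(-1)\in Z\setminus\{1\}.
\]
Shearing thus turns these small field automorphisms into a nontrivial element of $G^+$ in the limit.

The assumption that the rank is at least $2$ was used only through Theorem~\ref{thm:tits}. For a tree that theorem fails, and so does Theorem~\ref{thm:main}; see \cite[\S4]{FM}.

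\begin{thebibliography}{GLM}

\bibitem[AB]{AB} P.~Abramenko and K.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. {\bf 97} (1973), 499--571.

\bibitem[Ci]{Ci} C.~Ciobotaru, \emph{A unified proof of the Howe--Moore property}, J. Lie Theory {\bf 25} (2015), 65--89.

\bibitem[FM]{FM} B.~Farb and A.~Mohammadi, \emph{The extremal symmetry of arithmetic simplicial complexes}, arXiv:1006.3730.

\bibitem[FW]{FW} B.~Farb and S.~Weinberger, \emph{Isometries, rigidity and universal covers}, Ann. of Math. {\bf 168} (2008), 915--940.

\bibitem[Ge]{Ge} T.~Gelander, \emph{Kazhdan--Margulis theorem for invariant random subgroups}, arXiv:1510.05423.

\bibitem[GL]{GL} T.~Gelander and A.~Levit, \emph{Invariant random subgroups over non-Archimedean local fields}, arXiv:1707.03578.

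\bibitem[GLM]{GLM} T.~Gelander, A.~Levit and G.~A.~Margulis, \emph{Effective discreteness radius of stabilisers for stationary actions}, arXiv:2103.11875.

\bibitem[HM]{HM} R.~Howe and C.~C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. {\bf 32} (1979), 72--96.

\bibitem[Ma]{Ma} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[Pr]{Pr} G.~Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. {\bf 105} (1977), 553--572.

\bibitem[Ra]{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. {\bf 118} (1983), 277--313.

\bibitem[Ti1]{Ti1} J.~Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. {\bf 80} (1964), 313--329.

\bibitem[Ti2]{Ti2} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

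\bibitem[Ti3]{Ti3} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
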